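# The permanent of a heavy-tailed random matrix: exact growth constant and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antunović determined the logarithm of the permanent of a positive heavy-tailed random matrix up to an error $o(n\log n)$. For regularly varying tails of index $\alpha<1$, we determine it up to $o(n)$, with a closed-form constant. We also prove a central limit theorem at scale $\sqrt n$, with a closed-form variance. Both results hold for i.i.d. and for symmetric matrices. We find the growth constant in the critical and finite-mean cases as well.

## 1. Introduction

Let $\xi$ be a strictly positive random variable, and let $A_n=(\xi_{ij})$ be an $n\times n$ matrix with entries distributed as $\xi$. We consider two models.

* **Model I:** the entries are independent. Put $\kappa=1$.
* **Model II:** $A_n$ is symmetric, with independent entries on and above the diagonal. Put $\kappa=2$.

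The matrices for different $n$ may be coupled arbitrarily, since all our almost sure statements come from summable probability bounds.

### Known results

Antunović [3] proved in both models that if $\log\mathbb P(\xi\ge t)/\log t\to-1/\beta$, then almost surely
$$\log\operatorname{per}A_n=\max(1,\beta)\,n\log n+o(n\log n).\tag{1}$$
To my knowledge, this is still the best result for power tails with infinite mean.

Finer results exist in other settings. Rempała and Wesołowski [17] proved limit laws for i.i.d. entries of finite variance. Bochi, Iommi and Ponce [8] and Balogh and Nguyen [4] found the growth constant for ergodic arrays bounded away from $0$ and $\infty$.

Shkrob [18] recently proved the cavity formula for the free energy of random assignment at positive temperature. That is a law of large numbers for independent bounded weights $\exp(-\lambda n^{1/d}C_{ij})$, with a limit given implicitly by a distributional equation. Mordant [16] proved a central limit theorem for the minimum assignment with uniform costs. Neither theorem covers the matrices studied here.

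### New results

Our main hypothesis is
$$\mathbb P(\xi>t)\text{ is regularly varying with index }-\alpha,\qquad 0<\alpha<1.\tag{R}$$
Put $a_n=\inf\{t:\mathbb P(\xi>t)\le1/n\}$. Let $\gamma$ be Euler's constant and $\psi=\Gamma'/\Gamma$.

**Theorem 1.** Under (R), in both models, almost surely
$$\frac1n\log\operatorname{per}A_n-\log a_n\longrightarrow f(\alpha):=\frac1\alpha\left(\log\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}+2\gamma(1-\alpha)-1\right).$$

**Theorem 2.** Assume (R) and $\mathbb E(\log\xi)^2<\infty$. Put
$$\sigma^2(\alpha)=\frac{\pi^2}{3}\left(\frac1{\alpha^2}-1\right)+\frac2\alpha\bigl(\psi(\alpha)+\gamma\bigr)>0.$$
Then in both models $\operatorname{Var}(\log\operatorname{per}A_n)\sim\kappa\sigma^2(\alpha)n$, and
$$\frac{\log\operatorname{per}A_n-\mathbb E\log\operatorname{per}A_n}{\sqrt n}\Longrightarrow N\bigl(0,\kappa\sigma^2(\alpha)\bigr).$$

The other side of the phase transition is more elementary.

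**Theorem 3.** Suppose that $\ell(t)=\mathbb E\min(\xi,t)$ is slowly varying, and define $b_n>0$ by $b_n=n\ell(b_n)$. Then in both models $(\operatorname{per}A_n)^{1/n}/b_n\to e^{-1}$ almost surely.

Theorem 3 covers every law with finite mean, where $b_n\sim n\mathbb E\xi$, and every regularly varying tail of index $-1$.

For example, if $\mathbb P(\xi>t)=t^{-1/2}$ for $t\ge1$, then
$$(\operatorname{per}A_n)^{1/n}\sim4e^{2\gamma-2}n^2,\qquad\operatorname{Var}(\log\operatorname{per}A_n)\sim\kappa(\pi^2-8\log2)n.$$

Theorems 1 and 3 imply (1) in full. Indeed, a law satisfying the hypothesis of (1) lies stochastically between positive laws whose tails are eventually $t^{-1/\beta\pm\varepsilon}$, and the permanent is monotone in the entries.

### Method

We use Aldous's method of invariant matchings on a Poisson tree [1] and Vontobel's concavity of the Bethe entropy [19]. The free energy has the cavity form of Mézard and Parisi [15], as in [18]. Here the cavity equation is solved by a stable law, a mechanism familiar from heavy-tailed spectral theory [9].

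Strict concavity shows that the Gibbs edge probabilities are asymptotically local. We deduce that the Hoeffding decomposition of $\log\operatorname{per}A_n$ is carried by graphs with one more vertex than edges. The variance is therefore a vertex term minus an edge term, and both can be computed.

We use Potter's bounds and Karamata's theorem [6] freely. Constants $C$ may depend on the law of $\xi$.

## 2. Elementary bounds and Theorem 3

Identify an $n\times n$ matrix $B$ with edge weights on $K_{n,n}$. For a matching $M$, not necessarily perfect, let $B(M)$ be the product of its weights and put $k(M)=n-|M|$. Define
$$Z(B,z)=\sum_Mz^{k(M)}B(M),$$
so that $Z(B,0)=\operatorname{per}B$. Write $B'[M^c]$ for the submatrix of $B'$ on the rows and columns not covered by $M$. Then
$$\operatorname{per}(B+B')=\sum_MB(M)\operatorname{per}B'[M^c].\tag{2}$$

**Lemma 4.** Suppose $\mathbb E\xi^s<\infty$ for some $s>0$. There is a constant $K$ such that $\hat A_n=(\xi_{ij}\vee n^{-K})$ satisfies $\operatorname{per}\hat A_n\le2\operatorname{per}A_n$, outside events of summable probability.

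*Proof.* Choose $\theta\in(0,1)$ with $\mathbb P(\xi\ge\theta)>3/4$, and call an entry good if it is at least $\theta$. Outside events of summable probability, every row and column has more than $n/2$ good entries, and all entries are at most $n^c$, where $c=4/s$.

Let $M$ miss row $i$ and column $j$. If either has a good edge to an uncovered vertex, add that edge. Otherwise, by pigeonhole, some $(i',j')\in M$ has both $(i,j')$ and $(i',j)$ good. Replace $(i',j')$ by these two edges.

This map is at most $2n^2$-to-one and multiplies weights by at least $\theta^2n^{-c}$. Hence, for large $n$, the matchings with $k(M)=k$ have total weight at most $n^{(c+3)k}\operatorname{per}A_n$. By (2),
$$\operatorname{per}\hat A_n\le\sum_{k=0}^n k!\,n^{-Kk}n^{(c+3)k}\operatorname{per}A_n.$$
Take $K=c+5$. ∎

From now on, a hat means that entries are raised to at least $n^{-K}$. Let $\hat S_m$ be a sum of $m$ independent copies of $\hat\xi$.

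**Lemma 5.** If $B$ is a $k\times k$ matrix from either model with entries distributed as $\hat\xi$, then
$$\mathbb E[1/\operatorname{per}B]\le n^K\prod_{m=1}^{k-1}\mathbb E[1/\hat S_m].$$

*Proof.* Start at index $1$. From the current index $i$, move to an unvisited index $j$ with probability proportional to $B_{ij}$. When all indices have been visited, close the path to a cyclic permutation.

Let $T_m$ be the normalizing sum when $m$ indices remain. The weight of a cycle is at least its sampling probability times $n^{-K}\prod_mT_m$. Thus $\operatorname{per}B\ge n^{-K}\mathbb E[\prod_mT_m\mid B]$.

In both models, each step inspects only new entries. So the $T_m$ are independent, with the laws of $\hat S_m$. Now apply Jensen's inequality to $x\mapsto1/x$. ∎

The identity $1/x=\int_0^\infty e^{-tx}dt$ gives, for $c>0$,
$$\mathbb E[c/\hat S_m]\le\int_0^c\exp\bigl(-m\mathbb E[1-e^{-t\xi/c}]\bigr)dt+cn^K(\mathbb Ee^{-\xi})^m.\tag{3}$$
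The last term is $o(1)$ if $m\ge\sqrt n$ and $c$ is at most polynomial in $n$. For $m<\sqrt n$ we use $1/\hat S_m\le n^K$. These factors contribute at most $e^{o(n)}$ in total.

**Lemma 6.** Under (R), uniformly over $k$ and over deterministic choices of a $k\times k$ submatrix $B$ of $\hat A_n/a_n$,
$$\mathbb E[1/\operatorname{per}B]\le e^{o(n)}(en/k)^{Ck}.$$

*Proof.* For large $m$ and $1\le t\le a_m$, Potter's bounds give
$$m\mathbb E[1-e^{-t\xi/a_m}]\ge\tfrac12m\mathbb P(\xi>a_m/t)\ge t^{\alpha/2}/C.$$
By (3), $\mathbb E[a_n/\hat S_m]\le Ca_n/a_m\le C'(n/m)^{2/\alpha}$ for $\sqrt n\le m\le n$. Lemma 5 and $k!\ge(k/e)^k$ now prove the claim in Model I, and for principal submatrices in Model II.

A general submatrix in Model II, with rows $I$ and columns $J$, contains the two independent blocks $(I\cap J)\times(I\cap J)$ and $(I\setminus J)\times(J\setminus I)$. They follow Models II and I respectively. The product of their permanents is at most $\operatorname{per}B$. ∎

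**Proof of Theorem 3.** The sequence $b_n$ is regularly varying with index $1$. Also
$$t\,\mathbb P(\xi>t)\le2\bigl(\ell(t)-\ell(t/2)\bigr)=o(\ell(t)),\tag{4}$$
so Lemma 4 applies.

*Lower bound.* We have
$$m\mathbb E[1-e^{-t\xi/b_m}]=\int_0^\infty t^2e^{-tx}\frac{\ell(xb_m)}{\ell(b_m)}dx.$$
By Fatou's lemma, its lower limit is at least $t$. For $1\le t\le b_m$, it is at least $\frac t2\ell(b_m/t)/\ell(b_m)\ge\sqrt t/C$. Thus (3) gives $\mathbb E[b_m/\hat S_m]\le1+o(1)$, uniformly for $\sqrt n\le m\le n$.

Since $\prod_{\sqrt n\le m<n}(b_n/b_m)=e^{n+o(n)}$, Lemma 5 gives $\mathbb E[b_n^n/\operatorname{per}\hat A_n]\le e^{n+o(n)}$. Markov's inequality and Lemma 4 prove the lower bound.

*Upper bound.* Put $w_{ij}=\xi_{ij}/b_n$ and fix $\delta>0$. Then
$$\operatorname{per}(w_{ij})\le Y\operatorname{per}(w_{ij}\wedge\delta),\qquad Y=\prod_{i,j}(1\vee w_{ij}/\delta).$$
By (4) and Potter's bounds, $\mathbb E(1\vee w/\delta)^{1/2}=1+o(1/n)$. Hence $\mathbb EY^{1/4}=e^{o(n)}$ in both models.

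Let $x=\mathbb E(w\wedge\delta)\sim1/n$, so that $\mathbb E(w\wedge\delta)^2\le\delta x$. At most $n!/(2^kk!)$ permutations have exactly $k$ two-cycles. Therefore, in both models,
$$\mathbb E\operatorname{per}(w_{ij}\wedge\delta)\le n!\,x^ne^{\delta/(2x)}=e^{(-1+\delta/2+o(1))n}.$$
Apply Markov's inequality to both factors and let $\delta\downarrow0$. ∎

## 3. The limiting tree

From now on assume (R), and write $W=(w_{ij})=A_n/a_n$. Regular variation gives
$$n\mathbb P(w>t)\to t^{-\alpha},\qquad n\mathbb E[w;w\le\delta]\to\frac{\alpha\delta^{1-\alpha}}{1-\alpha},\qquad n\mathbb P(w>t)\le Ct^{-\alpha/2}\quad(t\ge1).\tag{5}$$

### Local convergence

We recall the standard framework of [1, 2]. Let $\mathcal T$ be the tree with root $o$ in which the weights from each vertex to its children form independent Poisson processes of intensity $\nu(dw)=\alpha w^{-\alpha-1}dw$.

An edge is *$\delta$-heavy* if its weight exceeds $\delta$. An *$(R,\delta)$-ball* is a weighted ball of radius $R$ in the graph of $\delta$-heavy edges. *Local convergence* means convergence in law of all these balls around a uniform vertex.

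In both models, the bipartite graph of $W$ converges locally to $\mathcal T$. In Model I the heavy edges form a sparse bipartite Erdős–Rényi graph. In Model II they form the double cover of a sparse Erdős–Rényi graph, and the cover has the same balls wherever these are trees.

Suppose the edges also carry marks in $[0,1]$. By compactness, a subsequence converges locally to a marked tree $(\mathcal T,p)$. The limit is *invariant*: for all measurable $\Phi\ge0$,
$$\mathbb E\sum_{v\sim o}\Phi(\mathcal T,p,o,v)=\mathbb E\sum_{v\sim o}\Phi(\mathcal T,p,v,o).\tag{6}$$

Define a measure $\mu$ on edge-rooted trees by $\int\varphi\,d\mu=\mathbb E\sum_{e\ni o}\varphi_e$. By the Mecke formula, $\mu$ describes two independent copies of $\mathcal T$ joined by an edge whose weight has measure $\nu$.

A *local function* is a bounded continuous function $\varphi_e$ of the $(R,\delta)$-ball around an undirected $\delta$-heavy edge $e$, for some $R$ and $\delta$. It is set to zero on all other edges. Local functions are dense among the orientation-independent functions in $L^1(\mu)$ and $L^2(\mu)$, and
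$$\frac1n\mathbb E\sum_{e\in K_{n,n}}\varphi_e\longrightarrow\int\varphi\,d\mu.$$
This convergence also holds with marks, along a convergent subsequence. By (5), boundedness may be relaxed to $|\varphi_e|\le C(1+|\log w_e|)$.

### An explicit solution of the cavity equation

Let $S=\sum_iw_i$ be the sum of a Poisson process of intensity $\nu$. It is positive stable, with
$$\mathbb Ee^{-tS}=e^{-\Gamma(1-\alpha)t^\alpha},\qquad\mathbb ES^s=\Gamma(1-\alpha)^{s/\alpha}\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)}\quad(s<\alpha).\tag{7}$$
Put $c_\alpha=(\Gamma(1-\alpha)\Gamma(1+\alpha))^{-1/2}$ and $X=c_\alpha^{-1/\alpha}/S$. Then $\mathbb EX^\alpha=c_\alpha$. If the $X_i$ are independent copies of $X$, independent of $(w_i)$, the points $w_iX_i$ form a Poisson process of intensity $c_\alpha\nu$. Hence
$$X\overset d=\Bigl(\sum_iw_iX_i\Bigr)^{-1}.$$

Let $X'$ be an independent copy of $X$, and put $I_j=\int\mathbb E\log^j(1+wXX')\,\nu(dw)$. Scaling gives $I_j=c_\alpha^2\int\log^j(1+t)\,\nu(dt)$. Differentiating
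$$\int\bigl((1+t)^s-1\bigr)\nu(dt)=s\frac{\Gamma(1-\alpha)\Gamma(\alpha-s)}{\Gamma(1-s)}$$
at $s=0$ yields $I_1=1/\alpha$ and $I_2=\frac2\alpha(\psi(1)-\psi(\alpha))$. From (7),
$$\mathbb E\log S=\frac{\log\Gamma(1-\alpha)+\gamma(1-\alpha)}\alpha,\qquad\operatorname{Var}\log S=\frac{\pi^2}6(\alpha^{-2}-1).$$
The constants in Theorems 1 and 2 are therefore
$$f=-2\mathbb E\log X-I_1,\qquad\sigma^2=2\operatorname{Var}\log X-I_2.\tag{8}$$
Moreover,
$$\psi(1)-\psi(\alpha)=\sum_{k\ge0}\frac{1-\alpha}{(k+1)(k+\alpha)}\le\frac{\pi^2(1-\alpha)}{6\alpha},$$
so $\sigma^2\ge\pi^2(1-\alpha)/(3\alpha)>0$.

As in [1], we construct positive messages on the directed edges of $\mathcal T$ satisfying
$$X_{v\to u}=\Bigl(\sum_{s\sim v,\ s\ne u}w_{vs}X_{s\to v}\Bigr)^{-1}.\tag{9}$$
Place independent copies of $X$ at depth $R$ and propagate them towards the root. These laws are consistent in $R$, so Kolmogorov's theorem defines all messages pointing towards the root. Equation (9) then defines the others. Seen from an edge, the construction consists of two independent copies of the tree with its inward messages. It is therefore invariant.

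For an edge $e=uv$, put
$$\chi_e=X_{u\to v}X_{v\to u},\qquad q_e=\frac{w_e\chi_e}{1+w_e\chi_e},\qquad X_u=\Bigl(\sum_{s\sim u}w_{us}X_{s\to u}\Bigr)^{-1}.$$
Then $X_u=X_{u\to v}/(1+w_e\chi_e)$, and so $q_e=w_eX_{v\to u}X_u$. Consequently
$$\sum_{e\ni u}q_e=1,\qquad q_{uv}(1-q_{uv})=w_{uv}X_uX_v.\tag{10}$$

### The variational problem

Define
$$h(w,p)=p\log(w/p)+(1-p)\log(1-p),\qquad\mathcal B(p)=\mathbb E\sum_{e\ni o}h(w_e,p_e).$$
We have $h(w,p)\le\log(1+w)$, which is $\nu$-integrable. So $\mathcal B(p)\in[-\infty,\infty)$ is well defined.

**Proposition 7.** The marking $q$ is almost surely a function of the weighted tree. If $p\ge0$ is an invariant marking with $\sum_{e\ni o}p_e=1$, then $\mathcal B(p)\le f$, with equality exactly when $p=q$ almost surely.

*Proof.* Suppose first that $p$ and the messages are jointly invariant. Put
$$d(p,q)=p\log\frac pq-(1-p)\log\frac{1-p}{1-q}.$$
For $e=ov$, (10) gives
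$$h(w_e,p_e)=-p_e\log X_o-p_e\log X_v+\log(1-q_e)-d(p_e,q_e).$$
By (6), $\mathbb E\sum_vp_{ov}|\log X_v|=\mathbb E|\log X|<\infty$, and the same identity holds without absolute values. Thus (8) gives
$$\mathcal B(p)=f-\mathbb E\sum_{e\ni o}d(p_e,q_e).\tag{11}$$
In particular, $\mathcal B(q)=f$.

We claim that the sum in (11) is positive unless $p=q$ at $o$. This is a strict version of Vontobel's concavity [19]. Put $\theta=p-q$ and $\omega(r)=\frac{1-2r}{r(1-r)}$. The first derivative of $d(\cdot,q)$ at $q$ is $2$, its second derivative is $\omega$, and $\sum_{e\ni o}\theta_e=0$. Taylor's formula gives
$$\sum_{e\ni o}d(p_e,q_e)=\int_0^1(1-s)\sum_{e\ni o}\theta_e^2\,\omega(q_e+s\theta_e)\,ds.$$
The interchange is valid because all but finitely many integrands are nonnegative.

For $s<1$, the probability vector $r=q+s\theta$ has infinitely many coordinates, all positive. Suppose $\theta\ne0$, so that at least two coordinates of $\theta$ are nonzero. If all $r_e\le1/2$, the inner sum is positive, since at most one $\omega(r_e)$ vanishes.

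Otherwise, say $r_1>1/2$, and put $\rho=1-r_1$. Every other coordinate is less than $\rho$, so
$$\sum_{e\ne1}\frac1{\omega(r_e)}<\frac{\rho(1-\rho)}{1-2\rho}=\frac1{|\omega(r_1)|}.$$
Cauchy–Schwarz applied to $\theta_1=-\sum_{e\ne1}\theta_e$ gives $\theta_1^2|\omega(r_1)|<\sum_{e\ne1}\theta_e^2\omega(r_e)$. This proves the claim.

Invariance says that the conditional law of the marks, given the weighted tree, does not depend on the position of the root. So any invariant $p$ becomes jointly invariant with the messages if we couple them conditionally independently given $\mathcal T$. Hence $\mathcal B(p)\le f$. Equality forces $p=q$ at the root, and by invariance everywhere.

Finally, take $p$ to be a conditionally independent copy of $q$. Then $\mathcal B(p)=f$, so the two copies agree. Thus $q$ is a function of $\mathcal T$. ∎

## 4. Entropy on graphs of large girth

The next lemma is a form of the known accuracy of the Bethe approximation for matchings on tree-like graphs; compare [14]. We prove it by correlation decay, in the manner of [5]. Write $\operatorname{Ent}$ for Shannon entropy.

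**Lemma 8.** Fix $\varepsilon>0$. Let $G$ be a simple graph with $N$ vertices and $N'$ edges. Let $p_e\ge0$ satisfy $p_v:=1-\sum_{e\ni v}p_e\ge\varepsilon$ at every vertex, and put
$$\mathcal H(p)=\sum_eh(1,p_e)-\sum_vp_v\log p_v.$$
As the girth tends to infinity, the following hold uniformly in $G$ and $p$.

(a) Every random matching with edge marginals $p$ has entropy at most $\mathcal H(p)+o(N)$.

(b) Some random matching has marginals $(1+o(1))p_e$ and entropy $\mathcal H(p)+o(N+N')$.

*Proof.* Delete the edges with $p_e=0$. For $e=uv$, put $\lambda_e=p_e(1-p_e)/(p_up_v)$. Let $\Xi(G)=\sum_M\prod_{e\in M}\lambda_e$, and sample a matching with probability proportional to its weight.

For a subgraph $G'$, the ratios $x(G',v)=\Xi(G'-v)/\Xi(G')$ satisfy
$$x(G',v)=\Bigl(1+\sum_{s:\,vs\in G'}\lambda_{vs}\,x(G'-v,s)\Bigr)^{-1}.$$
The numbers $x_{v\to u}=p_v/(1-p_{uv})$ satisfy the corresponding recursion
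$$x_{v\to u}=\Bigl(1+\sum_{s\sim v,\ s\ne u}\lambda_{vs}x_{s\to v}\Bigr)^{-1}.$$
Since $\sum_s\lambda_{vs}\le\varepsilon^{-2}$, all these numbers lie in $[(1+\varepsilon^{-2})^{-1},1]$. In logarithmic coordinates, each step of the recursion contracts the supremum norm by the factor $(1+\varepsilon^2)^{-1}$.

The odds that $e=uv$ is used equal $\lambda_e\,x(G-e,u)\,x(G-u,v)$. Unroll the recursions for these two ratios to a depth of one third of the girth. Up to that depth they coincide with the recursions for $x_{u\to v}$ and $x_{v\to u}$. The odds are therefore
$$(1+o(1))\lambda_ex_{u\to v}x_{v\to u}=(1+o(1))\frac{p_e}{1-p_e}.$$
So the marginals are $(1+o(1))p_e$.

Apply this to $tp$ for $0<t\le1$, with weights $\lambda_e(t)$. Since $\partial\mathcal H/\partial p_e=-\log\lambda_e$,
$$\frac d{dt}\Bigl(\mathcal H(tp)+\sum_etp_e\log\lambda_e(t)\Bigr)=\sum_etp_e\frac d{dt}\log\lambda_e(t).$$
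The derivative of $\log\Xi$ is the same sum, with the true marginals in place of $tp_e$. Also $|t\frac d{dt}\log\lambda_e(t)|\le1+3/\varepsilon$ and $\sum_ep_e\le N$. Integrating from $0$ gives
$$\log\Xi(G)=\mathcal H(p)+\sum_ep_e\log\lambda_e+o(N).$$

Every random matching $M$ satisfies the Gibbs inequality $\operatorname{Ent}(M)+\mathbb E\sum_{e\in M}\log\lambda_e\le\log\Xi(G)$. This gives (a). Equality holds for the matching sampled above. This gives (b), since $p_e|\log\lambda_e|$ is bounded in terms of $\varepsilon$. ∎

## 5. Proof of Theorem 1

For fixed $\delta$, let $G_\delta$ be the graph of $\delta$-heavy edges of $W$, with every edge on a cycle of length at most $r_n$ deleted. By local convergence, we can let $r_n\to\infty$ so slowly that the expected number of deleted edges is $o(n)$. By (5) and Cauchy–Schwarz, the expected sum of $1+|\log w_e|$ over the deleted edges is also $o(n)$.

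**Proposition 9.** For every $z>0$, $\liminf_n n^{-1}\mathbb E\log Z(W,z)\ge f$.

*Proof.* Fix $\delta,\varepsilon\in(0,1)$. Approximate $q_e1_{\{w_e>\delta\}}$ in $L^1(\mu)$ by a local function $\varphi_e\in[0,1]$ that vanishes when $w_e\le\delta$. For $e=uv$, put
$$p_e=\frac{(1-\varepsilon)\varphi_e}{\max\bigl(1,\sum_{e'\ni u}\varphi_{e'},\sum_{e'\ni v}\varphi_{e'}\bigr)}.$$
This is a local function whose sum at every vertex is at most $1-\varepsilon$.

Apply Lemma 8(b) on $G_\delta$, and insert the resulting matching into the Gibbs inequality for $Z(W,z)$. Dropping the nonnegative terms $-p_v\log p_v$ gives
$$\liminf_n\frac1n\mathbb E\log Z(W,z)\ge\mathcal B(p)+\mathbb E\Bigl(1-\sum_{e\ni o}p_e\Bigr)\log z.$$
Let $\varphi\to q1_{\{w>\delta\}}$, then $\varepsilon\downarrow0$, then $\delta\downarrow0$. By dominated convergence and (10), the right side tends to $\mathcal B(q)=f$. ∎

**Proposition 10.** Let $z_n\ge0$ tend to $0$. Then $\limsup_n n^{-1}\mathbb E\log Z(W,z_n)\le f$.

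Let $P_e$ be the edge marginals, given $W$, of a matching $M$ sampled with probability proportional to $z_n^{k(M)}W(M)$. If $n^{-1}\mathbb E\log Z(W,z_n)\to f$, then $(W,P)$ converges locally to $(\mathcal T,q)$.

*Proof.* Take a subsequence along which $n^{-1}\mathbb E\log Z(W,z_n)\to f_0>-\infty$ and $(W,P)$ converges locally to some $(\mathcal T,p)$. By Proposition 7, it suffices to prove that $\sum_{e\ni o}p_e=1$ and $f_0\le\mathcal B(p)$.

Regard being uncovered as an extra option $*$ for each row $i$, with weight $w_{i*}=z_n$ and probability $P_{i*}$. Sums over $j$ below include $*$. Given $W$,
$$\log Z(W,z_n)=\operatorname{Ent}(M)+\sum_{i,j}P_{ij}\log w_{ij}.$$

Form $M'$ by keeping each edge of $M\cap G_\delta$ independently with probability $1-\varepsilon$. Let $P'$ be its edge marginals, and put $P'_{i*}=0$ and $Q=P-P'$. Thus $Q_{ij}$ is the probability that row $i$ takes option $j$ in $M$ and is uncovered in $M'$.

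To recover $M$ from $M'$, it suffices to give the option of each row uncovered in $M'$. With $Q_i=\sum_jQ_{ij}$, subadditivity gives
$$\operatorname{Ent}(M\mid M')\le-\sum_{i,j}Q_{ij}\log(Q_{ij}/Q_i)\le-\sum_{i,j}Q_{ij}\log Q_{ij}.$$
Lemma 8(a), applied to $M'$, now yields
$$\log Z(W,z_n)\le\sum_eh(w_e,P'_e)-\sum_vP'_v\log P'_v+\sum_{i,j}Q_{ij}\log\frac{w_{ij}}{Q_{ij}}+o(n).\tag{12}$$

Consider the expectation of the last sum, divided by $n$. The deleted edges contribute $o(1)$. The edges of $G_\delta$ have $Q_e\le\varepsilon$, so their contribution tends to $0$ with $\varepsilon$, uniformly in $n$.

For the light edges and the options $*$, use the log-sum inequality jointly over the indices and the randomness. Put
$$L_\delta=1-\sum_{e\ni o,\ w_e>\delta}p_e,\qquad l_\delta=\mathbb EL_\delta,\qquad s_\delta=\frac{\alpha\delta^{1-\alpha}}{1-\alpha}.$$
Per row, the expected total probability of these options tends to $l_\delta$. By (5), their expected total weight tends to $s_\delta$. Letting $n\to\infty$ and then $\varepsilon\downarrow0$ in (12), we obtain
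$$f_0\le\mathbb E\sum_{e\ni o,\ w_e>\delta}h(w_e,p_e)-2\mathbb E[L_\delta\log L_\delta]+l_\delta\log\frac{s_\delta}{l_\delta}.$$

The first two terms are bounded above uniformly in $\delta$. Since $s_\delta\to0$ and $f_0>-\infty$, we must have $l_\delta\to0$. This says that $\sum_{e\ni o}p_e=1$. The second term then tends to $0$, and the third is at most $s_\delta$. Hence $f_0\le\mathcal B(p)$. ∎

**Proof of Theorem 1.** *Concentration.* Fix $z>0$. Setting row $i$ and column $i$ to zero changes $\log Z(W,z)$ by at most
$$\log\Bigl(1+z^{-1}\sum_jw_{ij}\Bigr)+\log\Bigl(1+z^{-1}\sum_jw_{ji}\Bigr).$$
By (5), row sums have bounded moments of order $\alpha/4$, so this quantity has bounded fourth moment. Expose row $i$ and column $i$ at step $i$. Burkholder's inequality shows that the fourth central moment of $\log Z(W,z)$ is $O(n^2)$. Deviations of order $n$ therefore have summable probabilities.

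*Upper bound.* Proposition 10 and a diagonal argument give
$$\lim_{z\downarrow0}\limsup_n n^{-1}\mathbb E\log Z(W,z)\le f.$$
Since $\operatorname{per}W\le Z(W,z)$, concentration proves the upper bound.

*Lower bound.* Fix $\varepsilon\in(0,1)$. Realize $A_n$ as the entrywise maximum of independent matrices $A'$ and $A''$ from the same model, with distribution functions $\mathbb P(\xi\le t)^{1-\varepsilon}$ and $\mathbb P(\xi\le t)^\varepsilon$. Both laws satisfy (R). Their scaling constants are asymptotic to $(1-\varepsilon)^{1/\alpha}a_n$ and $\varepsilon^{1/\alpha}a_n$.

Put $W'=A'/a_n$, $W''=\hat A''/a_n$ and $\hat W=\hat A_n/a_n$. Since $(1+\varepsilon)\hat W\ge W'+\varepsilon W''$ entrywise, (2) gives
$$(1+\varepsilon)^n\operatorname{per}\hat W\ge Z(W',z)\,\bigl\langle(\varepsilon/z)^{k(M)}\operatorname{per}W''[M^c]\bigr\rangle.$$
The brackets denote the average over the Gibbs measure of $Z(W',z)$, which is independent of $W''$. Jensen's inequality and Lemma 6 give, with $C=C(\varepsilon)$,
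$$\mathbb E\frac{Z(W',z)}{\operatorname{per}\hat W}\le(1+\varepsilon)^ne^{o(n)}\max_{0\le k\le n}(z/\varepsilon)^k(en/k)^{Ck}.$$
The maximum is at most $\exp(Cn(z/\varepsilon)^{1/C})$. Fix $z$ so small that the whole expression is at most $e^{2\varepsilon n}$ for large $n$.

Combine Markov's inequality and Lemma 4 with concentration and Proposition 9 for $A'$. Almost surely,
$$\liminf_n n^{-1}\log\operatorname{per}W\ge f+\alpha^{-1}\log(1-\varepsilon)-3\varepsilon.$$
Let $\varepsilon\downarrow0$. ∎

## 6. Proof of Theorem 2

In this section, edges index the independent entries. They are the edges of a *base graph*: $K_{n,n}$ in Model I, and $K_n$ with loops in Model II. There are $(1+o(1))n^2/\kappa$ non-loop edges, all equivalent under symmetry. We evaluate local functions on the base graph. This agrees with evaluation on the bipartite graph whenever the relevant ball is a tree.

View $F=\log\operatorname{per}A_n$ as a function of the variables $y_e=\log\xi_e$. It is square integrable, and it is convex and increasing in each variable, with
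$$0\le\partial_eF\le2,\qquad\sum_e\partial_eF=n.$$
For a non-loop edge, $\partial_eF=\kappa P_e$, where $P$ is as in Proposition 10 with $z_n=0$. In Model II this uses $P_{ij}=P_{ji}$, which follows by inverting permutations.

Let $\mathbb E_e$ denote integration over $y_e$, and put $D_e=\mathrm{Id}-\mathbb E_e$.

### 6.1. The influence of an edge is local

By Proposition 7, $\chi_e=q_e/(w_e(1-q_e))$ is a function of the edge-rooted tree. Under $\mu$, the two messages defining $\chi_e$ do not depend on $w_e$. By Fubini's theorem, $\chi_e$ is therefore a function of the two trees attached to $e$. Put $g_*=\log(1+w_e\chi_e)$, so that $\int g_*^2\,d\mu=I_2$.

**Lemma 11.** For every $\varepsilon>0$ there is a local function $g$ such that, for a non-loop edge $e$,
$$\|g-g_*\|_{L^2(\mu)}\le\varepsilon,\qquad\limsup_n\sqrt n\,\|D_eF-\kappa g_e\|_2\le\varepsilon.$$
Moreover, $\sum_{e\text{ loop}}\|D_eF\|_2^2=o(n)$.

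*Proof.* **Step 1: a one-variable estimate.** We use a Hardy-type argument for convex functions, in the spirit of [7]. Write $y=\log\xi$. By (R), there is $L$ such that $\mathbb P(y>t+L)\le\frac12\mathbb P(y>t)$ for all $t\ge0$. For nondecreasing $a\ge0$ and $0\le\tau\le\infty$, it follows that
$$\mathbb E\int_0^{y^+\wedge\tau}a(t)\,dt\le2\int_0^\tau a(t)\,\mathbb P(t<y\le t+L)\,dt\le2L\,\mathbb E[a(y);0<y\le\tau+L].\tag{13}$$

Fix all other entries, and let $\phi(t)=F|_{y_e=t}-F|_{y_e=0}$. On $[0,\infty)$ we have $(\phi^2)'\le4\phi$. Apply (13) first to $\phi$ and then to $\phi'$:
$$\mathbb E_e\phi(y_e^+\wedge\tau)^2\le16L^2\,\mathbb E_e[\phi'(y_e);y_e\le\tau+2L].$$
For $t<0$, convexity gives $\phi(t)^2\le2\phi'(0)t^2$. It also gives $\phi'(0)\mathbb P(0<y\le L)\le\mathbb E_e[\phi'(y_e);y_e\le L]$. Since $\mathbb Ey^2<\infty$, we conclude that
$$\mathbb E\phi(y_e\wedge\tau)^2\le C\,\mathbb E[\partial_eF;y_e\le\tau+2L].\tag{14}$$

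With $\tau=\infty$, the Efron–Stein inequality gives $\operatorname{Var}F\le Cn$. Together with Theorem 1, this shows that $n^{-1}\mathbb E\log\operatorname{per}W\to f$. By Proposition 10,
$$(W,P)\text{ converges locally to }(\mathcal T,q).\tag{15}$$

**Step 2: light weights.** By (10) and (15),
$$\lim_{\delta\downarrow0}\limsup_n\frac1n\sum_e\mathbb E[\partial_eF;w_e\le e^{2L}\delta]=0.$$
Take $\tau=\log(\delta a_n)$ and put $U_e=\phi(y_e)-\phi(y_e\wedge\tau)$. Since $D_eF=D_e\phi(y_e)$, (14) gives
$$\lim_{\delta\downarrow0}\limsup_n\frac1n\sum_e\|D_eF-D_eU_e\|_2^2=0.\tag{16}$$
We have $0\le U_e\le2\log^+(w_e/\delta)$, so $\|U_e\|_2^2=O(1/n)$ for fixed $\delta$. This proves the statement about loops.

**Step 3: heavy weights.** Let $e$ be a non-loop edge, and let $P_e(s)$ be its marginal when $w_e$ is set to $s$. This is nondecreasing in $s$ and independent of $w_e$, and
$$U_e=\kappa\int_\delta^\infty1_{\{s<w_e\}}P_e(s)\frac{ds}s.$$
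Approximate $\chi$ in probability by a bounded continuous symmetric function $\tilde\chi\ge0$ of balls around the two endpoints, taken with $e$ removed. Its value $\tilde\chi_e$ in the finite graph is also independent of $w_e$.

Write $J(x)=x/(1+x)$. We claim that for each $s>0$,
$$\limsup_n\mathbb E|P_e(s)-J(s\tilde\chi_e)|\le\mathbb E|J(s\chi)-J(s\tilde\chi)|.\tag{17}$$
Condition on $s<w_e<s'$. This does not change the law of $(P_e(s),\tilde\chi_e)$, and it ensures $P_e(s)\le P_e$. By (15), the conditional law of $(P_e,\tilde\chi_e)$ converges to that of $(J(w\chi),\tilde\chi)$, where $w\in(s,s')$. Letting $s'\downarrow s$ bounds the positive part in (17). Conditioning on an interval just below $s$ bounds the negative part.

Now define the local function
$$g_e=\int_\delta^{1/\delta}1_{\{s<w_e\}}J(s\tilde\chi_e)\frac{ds}s.$$
By Minkowski's inequality and independence, $\sqrt n\|U_e/\kappa-g_e\|_2$ is at most
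$$\int_\delta^{1/\delta}\sqrt{n\mathbb P(w>s)}\,\|P_e(s)-J(s\tilde\chi_e)\|_2\frac{ds}s+\int_{1/\delta}^\infty\sqrt{n\mathbb P(w>s)}\,\frac{ds}s.$$
Choose first $\delta$ small and then $\tilde\chi$ close to $\chi$. By (5) and (17), the upper limit of this expression is as small as we wish. The same choices make $g$ close in $L^2(\mu)$ to $g_*=\int_0^wJ(s\chi)\,ds/s$, by dominated convergence.

Finally, $D_e$ is an $L^2$ contraction and $|\mathbb E_eg_e|=O(1/n)$. Combining these facts with (16) proves the lemma. ∎

### 6.2. The variance

Write the Hoeffding decomposition as $F-\mathbb EF=\sum_HF_H$, where $H$ runs over nonempty sets of edges and $F_H=\prod_{e\in H}D_e\prod_{e\notin H}\mathbb E_e\,F$. Let $v(H)$ be the number of vertices met by $H$.

Fix a non-loop edge $e=uv$. Choose a random set of other edges, independently of the weights, and resample their weights. A superscript $\circ$ denotes evaluation after resampling. Orthogonality gives
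$$\mathbb E[D_eF\,(D_eF)^\circ]=\sum_{H\ni e}\mathbb P(\text{no edge of }H\text{ is resampled})\,\|F_H\|_2^2.\tag{18}$$

Suppose the neighbourhoods of $e$ before and after resampling converge jointly to a coupled pair of edge-rooted trees. For local $g$, the quantity $n\mathbb E[g_eg_e^\circ]$ then converges to the integral of $gg^\circ$ under this coupling. Both marginals of the coupling are $\mu$. So Lemma 11 and Cauchy–Schwarz give
$$n\,\mathbb E[D_eF\,(D_eF)^\circ]\longrightarrow\kappa^2\int g_*g_*^\circ.\tag{19}$$
We apply this to two resampling schemes.

**First scheme: comparing vertices and edges.** Independently, mark each edge other than $e$ with probability $1-s$, and each vertex other than $u,v$ with probability $1-t$. Resample all marked edges and all edges at marked vertices. The probability in (18) is $s^{|H|-1}t^{v(H)-2}$.

With probability tending to one, the union of the old and new heavy graphs is a tree near $e$. The limiting pair therefore has the following description. The edge $e$ and its endpoints are shared. From each shared vertex, edges to further shared vertices occur with intensity $st\,\nu$. In addition, each copy has its own edges, with intensity $(1-st)\nu$, leading to independent copies of $\mathcal T$.

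This law depends only on $st$. Hence
$$n\sum_{H\ni e}s^{|H|-1}t^{v(H)-2}\|F_H\|_2^2\longrightarrow\rho(st)\qquad(0\le s,t\le1)\tag{20}$$
for some function $\rho$. This function is continuous at $1$. Indeed, any fixed ball is the same in both trees with probability tending to one as $st\to1$, and the error from replacing $g_*$ by $g$ is uniform in $st$.

The left side of (20) is the generating function of a finite measure on $\mathbb Z_{\ge0}^2$. By the continuity theorem, these measures converge in total variation. The limit is supported on the diagonal, because its generating function depends only on $st$. Therefore
$$n\sum_{H\ni e,\ v(H)\ne|H|+1}\|F_H\|_2^2\longrightarrow0.$$
Summing over $e$, and using Lemma 11 for loops, gives
$$\sum_{H:\ v(H)\ne|H|+1}|H|\,\|F_H\|_2^2=o(n).$$
Every nonempty $H$ satisfies $\bigl|v(H)-|H|-1\bigr|\le|H|$. Since $\operatorname{Var}F=\sum_H\|F_H\|_2^2$, we obtain
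$$\operatorname{Var}F=\sum_Hv(H)\|F_H\|_2^2-\sum_H|H|\,\|F_H\|_2^2+o(n).\tag{21}$$
By Lemma 11, the second sum is
$$\sum_e\|D_eF\|_2^2=\kappa nI_2+o(n).\tag{22}$$

**Second scheme: the vertex sum.** Let $\deg_H(u)$ be the number of edges of $H$ containing $u$. Then
$$v(H)=\sum_u\ \sum_{e\in H,\ e\ni u}\int_0^1s^{\deg_H(u)-1}ds.$$
Resample each edge at $u$, other than $e$, with probability $1-s$. The probability in (18) is now $s^{\deg_H(u)-1}$. There are $(2+o(1))n^2/\kappa$ pairs $(u,e)$ with $e\ni u$ not a loop. By (19) and bounded convergence,
$$\sum_Hv(H)\|F_H\|_2^2=2\kappa n\int_0^1\Bigl(\int g_*g_*^\circ\Bigr)ds+o(n).\tag{23}$$

In the limiting pair, the tree at $v$ is shared. Each branch at $u$ is kept with probability $s$, and new branches are added with intensity $(1-s)\nu$. Give the shared parts the same inward messages. Each copy then has the law constructed in Section 3, so these messages compute $g_*$ in both copies.

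Let $\Pi=\{(w_i,X_i)\}$ be the Poisson process of branch weights and incoming messages at $u$, and let $\Pi^s$ be its resampled version. Its intensity is $\Lambda=\nu\otimes\operatorname{Law}(X)$. Put $\Phi(\Pi)=\log\sum_iw_iX_i$. For $x=(w_e,X_{v\to u})$, (9) gives
$$g_*=\Phi(\Pi+\delta_x)-\Phi(\Pi)=:\nabla_x\Phi(\Pi),\qquad g_*^\circ=\nabla_x\Phi(\Pi^s).$$

The covariance identity for Poisson functionals [13, Chapter 20] states that, if $\Phi\in L^2(\mathbb P)$ and $\nabla\Phi\in L^2(\mathbb P\otimes\Lambda)$, then
$$\operatorname{Var}\Phi=\int_0^1\!\!\int\mathbb E\bigl[\nabla_x\Phi(\Pi)\nabla_x\Phi(\Pi^s)\bigr]\Lambda(dx)\,ds.$$
The hypotheses hold because $\Phi\overset d=-\log X$ and $I_2<\infty$. Thus (23) equals $2\kappa n\operatorname{Var}\log X+o(n)$. By (21), (22) and (8),
$$\operatorname{Var}F=\kappa\sigma^2n+o(n).\tag{24}$$

### 6.3. Asymptotic normality

Fix $\varepsilon>0$ and take $g$ from Lemma 11, with $g_e=0$ on loops. Order the edges. Let $\mathcal F_e$ and $\mathcal F_{e-}$ be generated by the weights up to $e$, inclusive and exclusive respectively.

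The variables $N_e=\mathbb E[D_eg_e\mid\mathcal F_e]$ are uniformly bounded martingale differences. Since $F-\mathbb EF=\sum_e\mathbb E[D_eF\mid\mathcal F_e]$, orthogonality gives
$$\Bigl\|F-\mathbb EF-\kappa\sum_eN_e\Bigr\|_2^2\le\sum_e\|D_eF-\kappa g_e\|_2^2\le(\varepsilon^2+o(1))n.\tag{25}$$

We show that the conditional variance $V=\sum_e\mathbb E[N_e^2\mid\mathcal F_{e-}]$ concentrates. Let $w',w''$ be independent copies of the weight array $w$, and put
$$T_e=n\,\mathbb E_e\bigl[g_e(w_{\le e},w'_{>e})\,g_e(w_{\le e},w''_{>e})\bigr].$$
The function $g_e$ is bounded and vanishes unless $e$ is heavy, an event of probability $O(1/n)$. So the $T_e$ are uniformly bounded, and
$$\frac Vn=\mathbb E\Bigl[n^{-2}\sum_eT_e\Bigm|w\Bigr]+O(1/n).$$

Each $T_e$ depends only on labelled balls of fixed radius around the endpoints of $e$, in the union of the three heavy graphs. This union has independent edges, each present with probability $O(1/n)$.

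For vertex-disjoint $e,e'$, the two neighbourhood explorations can be coupled with independent ones until they meet. They meet with probability $o(1)$, uniformly in $e,e'$. Hence $\operatorname{Cov}(T_e,T_{e'})=o(1)$ uniformly over such pairs. The remaining pairs form a fraction $O(1/n)$ of all pairs. It follows that $\operatorname{Var}(V/n)\to0$.

The martingale central limit theorem [12, Corollary 3.1] gives a Gaussian limit when the conditional variances converge in probability to a constant and the Lindeberg condition holds. The latter is automatic here, because the increments $N_e/\sqrt n$ tend uniformly to zero. So, along any subsequence on which $\kappa^2\mathbb EV/n\to s^2$ with $s\ge0$,
$$\frac\kappa{\sqrt n}\sum_eN_e\Longrightarrow N(0,s^2).$$
By (24) and (25), the sequence $\mathbb EV/n$ is bounded and $|s-\sqrt\kappa\,\sigma|\le\varepsilon$. Since $\varepsilon$ is arbitrary, (25) gives $(F-\mathbb EF)/\sqrt n\Rightarrow N(0,\kappa\sigma^2)$. ∎

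Deducing normality from the local approximation of edge influences is in the spirit of Cao's work on sparse optimization problems [10].

## 7. A consequence for the maximum assignment

**Corollary 12.** Let $(Y_{ij})$ follow either model, with standard exponential entries. Then almost surely
$$\max_\pi\sum_iY_{i\pi(i)}=n\log n+(2\gamma-1)n+o(n).$$

*Proof.* Let $M_n$ be the maximum minus $n\log n$, and put $F_\beta=\log\operatorname{per}(e^{\beta Y_{ij}}/n^\beta)$. For $\beta>2$,
$$\frac{F_\beta-F_2}{\beta-2}\le M_n\le\frac{F_\beta}\beta.$$
By Theorem 1, $F_\beta/n\to f(1/\beta)$. Finally, $f(1/\beta)/\beta\to2\gamma-1$ as $\beta\to\infty$. ∎

A related nonrigorous cavity calculation, for minimum matching in large dimension, appears in [11].

## References

1. D. Aldous, The ζ(2) limit in the random assignment problem, *Random Structures Algorithms* 18 (2001).
2. D. Aldous, R. Lyons, Processes on unimodular random networks, *Electron. J. Probab.* 12 (2007).
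3. T. Antunović, Permanents of heavy-tailed random matrices with positive elements, arXiv:1111.3454.
4. J. Balogh, H. Nguyen, A general law of large permanent, arXiv:1701.00354.
5. M. Bayati, D. Gamarnik, D. Katz, C. Nair, P. Tetali, Simple deterministic approximation algorithms for counting matchings, *STOC* 2007.
6. N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
7. S. Bobkov, F. Götze, Discrete isoperimetric and Poincaré-type inequalities, *Probab. Theory Related Fields* 114 (1999).
8. J. Bochi, G. Iommi, M. Ponce, The scaling mean and a law of large permanents, *Adv. Math.* 292 (2016).
9. C. Bordenave, P. Caputo, D. Chafaï, Spectrum of large random reversible Markov chains: heavy-tailed weights on the complete graph, arXiv:0903.3528.
10. S. Cao, Central limit theorems for combinatorial optimization problems on sparse Erdős–Rényi graphs, *Ann. Appl. Probab.* 31 (2021).
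11. J. Houdayer, J. Boutet de Monvel, O. Martin, Comparing mean field and Euclidean matching problems, *Eur. Phys. J. B* 6 (1998).
12. P. Hall, C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
13. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
14. M. Lelarge, Counting matchings in irregular bipartite graphs and random lifts, *SODA* 2017.
15. M. Mézard, G. Parisi, Replicas and optimization, *J. Physique Lett.* 46 (1985).
16. G. Mordant, A central limit theorem for the random assignment problem, arXiv:2608.05123.
17. G. Rempała, J. Wesołowski, Limiting behavior of random permanents, *Statist. Probab. Lett.* 45 (1999).
18. J. Shkrob, Free energy of the bipartite random assignment problem, arXiv:2611.30801.
19. P. Vontobel, The Bethe permanent of a nonnegative matrix, *IEEE Trans. Inform. Theory* 59 (2013).
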